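# Optimal nonergodic measurements of qubit frequency noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of slow qubit frequency noise does not show whether the noise comes from two-level systems (TLSs) or is Gaussian. Short sequences of Ramsey measurements are known to be sensitive to the difference. We find how long it takes to detect it. For identical TLSs, and for TLSs that produce $1/f$ noise, we determine the minimal acquisition time up to universal constant factors. The lower bound holds for arbitrary control, ancillas, and feedback. It is attained by periodically repeated Ramsey measurements without feedback. For $1/f$ noise of a given intensity, the time scales as the square of the number of TLSs per frequency decade, regardless of the noise correlation time.

## I. Introduction

A few strongly coupled defects and many weakly coupled ones can give a qubit the same noise spectrum. They differ in the noise statistics, which becomes Gaussian as the defects become numerous. An experiment that finds no deviation from Gaussian statistics is therefore informative only if one knows what it could have detected in the available time.

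Non-Gaussian noise has been studied through echo decay [1], higher-order spectra [2,3], and correlators of repeated measurements [4–6]. Wudarski, Zhang, and Dykman [7] analyzed the probability $\rho(m|M)$ of $m$ "ones" in $M$ Ramsey measurements performed before the noise becomes ergodic. They found a fine structure of $\rho(m|M)$ when the TLSs are static. Beyond the static limit, their simulations show that its shape depends on the noise source. More recently, Jin, Ye, and Ma [8] extracted noise correlators of any order from Ramsey outcomes at small accumulated phase, and gave a sufficient number of samples for each correlator. These works do not determine how much time is necessary, or whether another measurement would be much faster.

Here we answer both questions for the two TLS ensembles considered in the main text of Ref. [7]. We derive a lower bound on the acquisition time that applies to every protocol, and we construct a Ramsey scheme that meets it. Neither part assumes static TLSs or a small accumulated phase.

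The qubit Hamiltonian is $-\frac12\delta\omega_q(t)\sigma_z$, with

$$\delta\omega_q(t)=\sum_{n=1}^N V_n\tau_n(t).\tag{1}$$

The $\tau_n=\pm1$ are independent stationary telegraph processes that flip at rates $W_n/2$. The *Gaussian counterpart* of this noise has each $V_n\tau_n$ replaced by an Ornstein–Uhlenbeck process with the same correlator $V_n^2e^{-W_n|t|}$. In both cases the qubit also undergoes Markovian pure dephasing at rate $1/T_2$. Unless stated otherwise we take $V_n=V$, as in Ref. [7], and define

$$\gamma=T_2/2,\qquad \Gamma=\gamma V^2 .$$

A protocol may use any control, any measurements, feedback, and ancillas that are not coupled to the noise. It knows all parameters and must decide which of the two noises is present. We call $T_*$ the shortest total duration for which its two error probabilities can add up to at most $1/2$.

Below, $c$ and $C$ are positive universal constants that may change from line to line. The relation $A\asymp B$ means $cB\le A\le CB$, and $c_0$ is a fixed small universal constant.

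*Identical TLSs.* Let $W_n=W$ and $\Omega=(W^2+2N\Gamma W)^{1/2}$. Assume that $VT_2\le1$ and that the noise is slow, $\Omega T_2\le c_0$. Then for every $N\ge1$,

$$\boxed{\;T_*\asymp\frac1\Gamma\left(1+\frac{NW}{\Gamma}\right)^{1/2}\left(1+\frac{W}{N\Gamma}\right)^{5/2}.\;}\tag{2}$$

This expression contains three regimes. The last column gives the duration of one Ramsey sequence in the scheme that attains it.

| Range | Order of $T_*$ | Order of the sequence duration |
|---|---|---|
| $\Gamma\le W/N$ | $W^3/(N^2\Gamma^4)$ | $1/W$ |
| $W/N\le\Gamma\le NW$ | $(NW/\Gamma^3)^{1/2}$ | $(N\Gamma W)^{-1/2}$ |
| $\Gamma\ge NW$ | $1/\Gamma$ | $1/\Gamma$ |

The fine structure of Ref. [7] belongs to the third regime, where a frequency step is resolved before any TLS switches.

*Noise of the $1/f$ type.* Let $W_n=W_{\max}e^{-(n-1)/\nu}$, so that there are $\nu\ge1$ TLSs per e-fold of the switching rate. For this ensemble we set $\Omega=\nu\Gamma$. Assume that $\Omega T_2\le c_0$ and that $\Omega$ lies well inside the $1/f$ band, $W_{\min}\le c_0\Omega$ and $W_{\max}\ge\Omega/c_0$. Then

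$$\boxed{\;T_*\asymp\frac{\nu}{\Gamma}=\frac{\nu^2}{\Omega},\;}\tag{3}$$

uniformly in both cutoffs. Equations (2) and (3) are proved in the Supplemental Material.

*Measurement scheme.* Ramsey measurements of duration $t_R\le T_2$ are repeated with period $t_{\rm cyc}=3t_R$, with a reset after each. If the slow noise contributes a phase $\theta_j$ to the $j$th measurement, the outcome $x_j=1$ has probability $\frac12[1+e^{-t_R/T_2}\cos(\phi_j+\theta_j)]$. We choose each control phase $\phi_j$ independently and with equal probabilities from $\{0,\pi/2\}$, and define

$$z_j=2e^{t_R/T_2}(2x_j-1)e^{-i\phi_j}.$$

Let $\mathbb E_\omega$ be the average at a fixed realization of $\delta\omega_q$. Under this average the $z_j$ are independent, with $\mathbb E_\omega z_j=e^{i\theta_j}$ and $|z_j|^2\le4e^2<30$.

We divide a sequence of $M=kL$ measurements into $k$ blocks of length $L$ and form

$$U=\prod_{b=1}^k\Big(\frac1L\sum_{j\in\text{block }b}z_j\Big).$$

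Only the outcome counts in each block are needed. The factors are independent, with mean of modulus at most 1 and variance below $30/L$. Therefore

$$\mathbb E_\omega U=\overline{\exp\Big(i\!\int\! f\,\delta\omega_q\,dt\Big)},\qquad \mathbb E_\omega|U-\mathbb E_\omega U|^2\le e^{30k/L}-1 .\tag{4}$$

Here $f(t)$ equals 1 during one Ramsey interval in each block and 0 otherwise. The bar is the average over the $L^k$ such pulse trains. For $L\propto k$, the product $U$ accumulates phase over a time $kt_R\propto M^{1/2}t_R$, while its shot noise stays bounded.

When $\Gamma\gg NW$, a single value of $U$ shows whether the frequency is discrete. Otherwise we take two sequences and average

$$X=\mathrm{Re}\,(U\,U'^{*})\tag{5}$$

over periodically repeated pairs. This is a spin echo assembled from measurement outcomes, an idea that goes back to Refs. [4,5]. The block product gives the echo the gain needed for optimality. The echo also cancels the quasistatic part of the frequency, so that pairs can follow each other without waiting for the noise to decorrelate.

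*Lower bound.* Markovian dephasing is equivalent to adding white noise to $\delta\omega_q$. The total random phase is then $\gamma^{-1/2}Y(t)$, where

$$dY=\gamma^{1/2}\delta\omega_q\,dt+dB\tag{6}$$

and $B$ is a Wiener process. Given the record $Y$, the evolution under any protocol is the same for the two noises. This is the classical simulation argument of quantum metrology [9].

Let $P_T$ and $Q_T$ be the laws of $Y$ on $[0,T]$ for the TLS and Gaussian noises. By Pinsker's inequality, the sum of the error probabilities is at least

$$1-\|P_T-Q_T\|_{\rm TV}\ge1-(D_T/2)^{1/2},\qquad D_T=D(P_T\|Q_T),\tag{7}$$

where TV denotes total variation and $D$ is the relative entropy.

The main difficulty is to bound $D_T$. One cannot compare the noise trajectories directly, since one has jumps and the other is continuous. Instead we blur the hidden noise state with a suitable Gaussian. The two blurred filtering equations then differ by a small probability current, which controls the growth of $D_T$. The resulting bound, Eq. (S11), holds for arbitrary $V_n$ and $W_n$.

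*Discussion.* Equation (2) quantifies the advantage of nonergodic measurements. For $\Gamma\le W/N$, statistically independent Ramsey measurements need at least $c(WT_2)^{-3}$ times as many shots as the scheme above, whatever their duration and phase.

The scheme also improves on static-limit sequences separated by the correlation time. For $W/N\ll\Gamma\ll NW$, any processing of such sequences takes longer than $T_*$ by a factor of at least $c(N\Gamma/W)^{1/2}$. Both comparisons are derived in Sec. V of the Supplemental Material. For $\Gamma\gg N^{1/3}W$, Eq. (2) gives $T_*\ll1/W$, so the entire experiment fits within one correlation time.

For $1/f$ noise, $\Omega$ is fixed by the spectrum and by $T_2$. Equation (3) then says that an experiment of duration $T\gg1/\Omega$ can reveal the TLSs up to $\nu\asymp(\Omega T)^{1/2}$, and that no protocol can go further.

The constants in the proofs are not optimized, so Eqs. (2) and (3) are scaling laws and not numerical predictions. The upper and lower bounds are shown to match only for symmetric TLSs with equal couplings.

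*Conclusions.* We have found the minimal time in which a dephasing qubit can distinguish TLS noise from Gaussian noise with the same spectrum. Periodically repeated Ramsey measurements attain it if their outcomes are properly combined. In the ranges covered by Eqs. (2) and (3), dynamical decoupling, feedback, and quantum memory can gain at most a constant factor.

---

# Supplemental Material

## I. The echo signal and its variance

We set $t_R=T_2$ and $L=30k$. One sequence then lasts $t_w=90k^2T_2$. For any $t\ge90T_2$ we can choose $k$ so that $t/4\le t_w\le t$. We define

$$a=VkT_2,\qquad a^2=\Gamma t_w/45 .$$

The two sequences of a pair are separated by a gap $\Lambda t_w$, with integer $\Lambda\ge1$. A pair lasts $t_e=(\Lambda+2)t_w$, and pairs are repeated with period $2t_e$.

From now on, $f$ is a pulse train equal to $+1$ on $k$ Ramsey intervals of the first sequence and to $-1$ on $k$ intervals of the second. Let

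$$\Theta_n=V\!\int\! f\tau_n\,dt,\qquad \chi_n=\langle\cos\Theta_n\rangle,\qquad u_n=\langle\Theta_n^2\rangle .$$

By Eq. (4), the means of $X$ for the two noises differ by

$$\Delta=\overline{\textstyle\prod_n\chi_n-\prod_ne^{-u_n/2}}.\tag{S1}$$

We have $|\Theta_n|\le2a$, and $\Theta_n=0$ unless the TLS flips during the pair. Hence

$$\langle|\Theta_n|^r\rangle\le(2a)^r\min(1,W_nt_e/2).\tag{S2}$$

### A. Variance

Equation (4) gives $\langle X^2\rangle\le e^2$. The covariance of different pairs is the covariance of their conditional means $\mathbb E_\omega X$.

Consider pulse trains in two pairs, the first pair ending at time $0$ and the second starting at time $t$. The Markov property and the symmetry $\tau_n\to-\tau_n$ give

$$\langle e^{i\Theta_n\pm i\Theta_n'}\rangle=\chi_n\chi_n'\mp\langle\tau_n(0)\sin\Theta_n\rangle\langle\tau_n(t)\sin\Theta_n'\rangle e^{-W_nt}.$$

By Eq. (S2), each average in the last term is at most $b_n=a\min(2,W_nt_e)$ in modulus. Products of numbers in the unit disk differ by at most the sum of the differences of their factors. The modulus of the covariance is thus at most $\sum_nb_n^2e^{-W_nt}$.

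For Gaussian noise the modulus of the covariance is at most $|\sum_n\langle\Theta_n\Theta_n'\rangle|$. This obeys the same bound, because

$$\langle\Theta_n\Theta_n'\rangle=\langle\Theta_n\tau_n(0)\rangle\langle\tau_n(t)\Theta_n'\rangle e^{-W_nt}.$$

Summing over $t=t_e,3t_e,\dots$, we find that the average of $X$ over $R$ pairs has variance at most

$$\frac CR\Big[1+a^2\sum_n\min\Big(W_nt_e,\frac1{W_nt_e}\Big)\Big]\tag{S3}$$

for either noise. We place the decision threshold midway between the two means. If the bracket is bounded, Chebyshev's inequality gives

$$T_*\le Ct_e/\Delta^2.\tag{S4}$$

### B. Identical TLSs

Let $\Gamma\le KNW$, where the constant $K$ is fixed in Sec. II. Then $\Gamma/\Omega\le(K/2)^{1/2}$. We take $\Lambda=1$ and $c_1/4\le\Omega t_e\le c_1$. For a small enough constant $c_1$,

$$Wt_e\le1/24,\qquad a\le1,\qquad Na^2Wt_e\le1 .$$

In particular, the bracket in Eq. (S3) is bounded.

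We drop the index $n$. The function $\psi(x)=\cos x-1+x^2/2$ is nonnegative, and $\psi(2a)\ge a^4/2$. With probability $(Wt_w/2)e^{-Wt_e/2}\ge Wt_e/12$, a TLS flips exactly once during the pair and does so in the gap. In that case $|\Theta|=2a$. Therefore

$$\chi=1-u/2+\langle\psi(\Theta)\rangle\ge1-u/2+a^4Wt_e/24 .$$

On the other hand, $u\le2a^2Wt_e$ by Eq. (S2), so

$$e^{-u/2}\le1-u/2+u^2/8\le1-u/2+a^4Wt_e/48 .$$

For every pulse train, $\chi^N-e^{-Nu/2}\ge N(\chi-e^{-u/2})e^{-Nu/2}$ and $Nu\le2$. It follows that

$$\Delta\ge cNa^4Wt_e\ge c\,\frac{NW\Gamma^2}{\Omega^3},\qquad T_*\le C\,\frac{\Omega^5}{N^2W^2\Gamma^4}.\tag{S5}$$

Since $\Omega^2\asymp N\Gamma W(1+W/N\Gamma)$, this is the upper bound in Eq. (2) for $\Gamma\le KNW$.

### C. Noise of the $1/f$ type

For small $a$, Taylor expansion with $|\Theta_n|\le2a$ gives

$$\ln\chi_n+\frac{u_n}2=\frac{\kappa_n}{24}+O(a^4u_n),\qquad \kappa_n=\langle\Theta_n^4\rangle-3u_n^2,\qquad|\kappa_n|\le12a^2u_n.\tag{S6}$$

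The cumulants $\kappa_n$ can have either sign. We prevent cancellation by taking a long gap. We divide the TLSs into three classes, using a large constant $K'$.

*Intermediate TLSs, $K'/\Lambda\le W_nt_w\le1/K'$.* Except with probability at most $1/K'$, such a TLS does not flip within either sequence. Then $\Theta_n$ equals $a$ times the difference of $\tau_n$ at the two ends of the gap. The latter variable is $\pm2a$ with total probability $p=(1-e^{-\Lambda W_nt_w})/2$, and is zero otherwise. Its fourth cumulant $16a^4(p-3p^2)$ tends to $-4a^4$ as $K'\to\infty$. We fix $K'$ so that $\kappa_n\le-3a^4$ in this class. If the band contains the whole class, it has at least $\nu[\ln(\Lambda/K'^2)-1]$ members.

*Slower TLSs.* Here $W_nt_e\le3K'$. Equation (S2) and a geometric sum give $\sum u_n\le CK'\nu a^2$.

*Faster TLSs.* Each block lasts $t_w/k$ and contains at most one pulse. The length of the support of $f$ inside any interval of length $2r$ is therefore at most

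$$l(r)=\min\{2r,\;2T_2+2rkT_2/t_w\}\le CkT_2\big[(r/t_w)^{1/2}+r/t_w\big].$$

Consequently

$$u_n\le2kT_2V^2\!\int_0^\infty\! W_ne^{-W_nr}l(r)\,dr\le Ca^2\big[(W_nt_w)^{-1/2}+(W_nt_w)^{-1}\big],$$

and again $\sum u_n\le CK'\nu a^2$.

The last two bounds do not depend on $\Lambda$. We can thus fix a universal $\Lambda$ such that $\sum_n\kappa_n\le-\nu a^4$. With this $\Lambda$, the sum over all three classes satisfies $\sum_nu_n\le C\nu a^2$.

Finally, we take $c_2/4\le\Omega t_w\le c_2$ with a small constant $c_2$. Then $\nu a^2\asymp1$, and $a$ is small enough for Eq. (S6) to give

$$\sum_n(\ln\chi_n+u_n/2)\le-\nu a^4/48$$

for every pulse train. For small $c_0$ this choice of $t_w$ is possible, and the band contains the intermediate class. Hence $|\Delta|\ge c/\nu$. The bracket in Eq. (S3) is at most $1+C\nu a^2$, so Eq. (S4) yields $T_*\le C\nu^2/\Omega$.

## II. Resolved fine structure

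Consider identical TLSs with $\Gamma\ge KNW$. We use one sequence with

$$k=\lceil\pi/VT_2\rceil,\qquad t_R=\pi/kV,\qquad L=K_1k,$$

where $K_1$ is an integer constant. Its duration is $t_w\le3\pi^2K_1/\Gamma$, and $\int f\,dt=\pi/V$.

Put $\vartheta=\pi\,\delta\omega_q(0)/V$. Both noises satisfy $\langle[\delta\omega_q(t)-\delta\omega_q(0)]^2\rangle\le2NV^2Wt$. Equation (4) therefore gives

$$\langle|U-e^{i\vartheta}|^2\rangle\le e^{30/K_1}-1+2\pi^2NWt_w .$$

We fix first $K_1$ and then $K$ so that the right-hand side is below $0.004$. The probability that $|U-e^{i\vartheta}|\ge1/4$ is then below $0.064$.

For TLSs, $e^{i\vartheta}=(-1)^N$ exactly. For Gaussian noise, the density of $\vartheta$ modulo $2\pi$ is at most

$$\frac1{2\pi}\Big(1+2\sum_{j\ge1}e^{-\pi^2j^2N/2}\Big)<\frac{1.02}{2\pi}.$$

So $(-1)^N\cos\vartheta>1/2$ has probability below $0.34$.

We decide for TLSs if $(-1)^N\mathrm{Re}\,U>3/4$. The errors add up to less than $2\times0.064+0.34<1/2$. Thus $T_*\le C/\Gamma$, which completes the upper bound in Eq. (2).

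## III. Relative entropy of the phase record

In this section $V_n>0$ and $W_n>0$ are arbitrary. We group the TLSs by their rates. If there are $d$ distinct rates, the noise state is $\mathbf s=\sum_nV_n\tau_n\mathbf e_n\in\mathbb R^d$, where $\mathbf e_n$ is the unit vector of the group containing TLS $n$. Then $\delta\omega_q=\mathbf 1\cdot\mathbf s$, with $\mathbf 1=(1,\dots,1)$. The diagonal matrices $\mathsf W$ and $\Sigma$ contain the rates and the variances of the groups.

Let $g$ be a centered Gaussian density with covariance matrix $v>0$. We require that, for some $\beta>0$,

$$\mathsf Q\equiv2\mathsf W\Sigma+\mathsf Wv+v\mathsf W-\gamma\,v\mathbf 1\mathbf 1^Tv\ge\beta\,\mathsf W\Sigma,\qquad \epsilon_n\equiv V_n^2\,\mathbf e_n\!\cdot v^{-1}\mathbf e_n\le1 .\tag{S7}$$

Matrix inequalities of this type are familiar from the theory of equivalent realizations of a Gaussian process [10].

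### A. The blurred filtering equation

Let $\alpha_t(\tau)$ be the joint density of the record on $[0,t]$ and the TLS configuration $\tau$ at time $t$, taken relative to the Wiener measure. It obeys the Zakai equation [11],

$$d\alpha=\mathcal L\alpha\,dt+\gamma^{1/2}(\mathbf 1\cdot\mathbf s)\,\alpha\,dY,$$

where $\mathcal L$ is the symmetric flip generator. We define

$$\ell(\mathbf y)=\sum_\tau\alpha_t(\tau)\,g(\mathbf y-\mathbf s),$$

and define $\ell_G$ in the same way for Gaussian noise. With $h=\ln(\ell/\ell_G)$ and $\mathbb E_0$ the Wiener average, let

$$\Phi(t)=\mathbb E_0\!\int\!\ell\,h\,d\mathbf y .$$

This is the relative entropy of the joint laws of the record and the blurred state. Hence $D_T\le\Phi(T)$.

Using $\mathbf s\,g=(\mathbf y+v\nabla)g$, we obtain $d\ell_G=A\ell_G\,dt+G\ell_G\,dY$, with

$$A=\nabla\cdot\mathsf W\,[\mathbf y+(v+\Sigma)\nabla],\qquad G=\gamma^{1/2}\,\mathbf 1\cdot(\mathbf y+v\nabla).$$

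To treat the TLSs, fix all of them except the $n$th. Let $\varphi(z)$ be $g(\mathbf y-\mathbf s)$ with $V_n\tau_n$ replaced by $z$. At $z=V_n\tau_n$, the flip and Ornstein–Uhlenbeck generators acting on $\varphi$ differ by

$$W_n\Big\{\tfrac12[\varphi(-z)-\varphi(z)]+z\varphi'(z)-V_n^2\varphi''(z)\Big\}.$$

Since $\varphi'=-\mathbf e_n\cdot\nabla\varphi$, this equals $-W_n\,\mathbf e_n\cdot\nabla$ applied to

$$-\tfrac12\int_{-z}^z\varphi(z')\,dz'+z\varphi(z)-V_n^2\varphi'(z)\equiv j_n^{\rm e}+\tau_nj_n^{\rm o}.$$

Integration by parts shows that the parts even and odd in $\tau_n$ are

$$j_n^{\rm e}=-\frac{V_n}4\int_{-V_n}^{V_n}(V_n^2-z^2)\varphi'''(z)\,dz,\qquad j_n^{\rm o}=-\frac14\int_{-V_n}^{V_n}(V_n^2+z^2)\varphi''(z)\,dz.\tag{S8}$$

The equation for $\ell$ thus differs from that for $\ell_G$ only by a current:

$$d\ell=(A\ell-\nabla\cdot\mathbf j)\,dt+G\ell\,dY,$$

$$\mathbf j=\sum_nj_n\mathbf e_n,\qquad j_n=W_n\sum_\tau\alpha_t(\tau)(j_n^{\rm e}+\tau_nj_n^{\rm o}).$$

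### B. Entropy production

We use $\Phi$ as a Lyapunov function, as is done in the theory of filter stability [12]. Applying Itô's formula to $\ell\ln(\ell/\ell_G)$ and integrating by parts in $\mathbf y$ gives three contributions:

- The terms with $A$ give $-\ell\,\nabla h\cdot\mathsf W(v+\Sigma)\nabla h$.
- The Itô correction is $\frac12\ell\,(G\ell/\ell-G\ell_G/\ell_G)^2=\frac12\gamma\,\ell\,(\mathbf 1\cdot v\nabla h)^2$.
- The current gives $\mathbf j\cdot\nabla h$.

There are no boundary terms, because $\ell$ is a finite Gaussian mixture and $h$ grows at most quadratically. The weights $\alpha_t$ and the random coefficients in this growth bound have moments of all orders on $[0,T]$, so the stochastic integral has zero mean. Therefore

$$\dot\Phi=\mathbb E_0\!\int\!\Big(\mathbf j\cdot\nabla h-\tfrac12\ell\,\nabla h\cdot\mathsf Q\nabla h\Big)d\mathbf y\le\frac1{2\beta}\sum_n\mathbb E_0\!\int\!\frac{j_n^2\,d\mathbf y}{W_nV_n^2\,\ell}.\tag{S9}$$

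We completed the square, used Eq. (S7), and applied the Cauchy–Schwarz inequality within each group.

Let $\mu_n$ be the conditional mean of $\tau_n(t)$, given the record up to $t$ and the states of the other TLSs at $t$. The function $j^2/\ell$ is jointly convex and homogeneous. We may therefore estimate it at fixed states of the other TLSs and then average. At fixed states it is proportional to

$$W_n^2\,\frac{(j_n^{\rm e}+\mu_nj_n^{\rm o})^2}{\sum_\pm\frac12(1\pm\mu_n)\varphi(\pm V_n)}\le W_n^2\sum_\pm\frac{1\pm\mu_n}2\,\frac{(j_n^{\rm e}+\mu_nj_n^{\rm o})^2}{\varphi(\pm V_n)} .$$

Put $q=\epsilon_n/V_n^2$. A Gaussian integration gives

$$\int\frac{[\varphi^{(r)}(z)]^2}{\varphi(z')}\,d\mathbf y=q^re^{q(z-z')^2}\Big\langle\mathrm{He}_r\big(\zeta+q^{1/2}(z-z')\big)^2\Big\rangle,$$

where $\mathrm{He}_r$ is a Hermite polynomial and $\zeta$ is a standard normal variable. For $r=2,3$ and $|z|,|z'|\le V_n$ this is at most $Cq^r$, since $\epsilon_n\le1$. Equation (S8) now yields

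$$\int\frac{(j_n^{\rm e})^2\,d\mathbf y}{\varphi(\pm V_n)}\le CV_n^2\epsilon_n^3,\qquad\int\frac{(j_n^{\rm o})^2\,d\mathbf y}{\varphi(\pm V_n)}\le CV_n^2\epsilon_n^2 .\tag{S10}$$

We arrive at the general bound

$$\boxed{\;D_T\le\Phi(0)+\frac C\beta\int_0^T\!dt\sum_nW_n\big(\epsilon_n^3+\epsilon_n^2\langle\mu_n^2\rangle\big).\;}\tag{S11}$$

It remains to estimate $\langle\mu_n^2\rangle$ and $\Phi(0)$.

### C. Conditional polarization

For any set $S$ of TLSs and at any time,

$$\sum_{n\in S}W_n\langle\mu_n^2\rangle\le\min\Big\{\frac\gamma2\sum_{n\in S}V_n^2,\;\Big(\frac\gamma2\sum_{n\in S}V_n^2W_n\Big)^{1/2}\Big\}.\tag{S12}$$

Revealing the trajectories of the TLSs outside $S$ can only increase $\langle\mu_n^2\rangle$. So it suffices to prove this when only the TLSs in $S$ are present.

The normalized posterior $\pi\propto\alpha_t$ obeys [11]

$$d\pi=\mathcal L\pi\,dt+\gamma^{1/2}(\mathbf 1\cdot\mathbf s-\hat\omega)\,\pi\,d\tilde B .$$

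Here $\hat\omega$ is the posterior mean of $\delta\omega_q$ and $\tilde B$ is a Wiener process. Itô's formula gives the known information balance [13],

$$\frac d{dt}\Big\langle\sum_\tau\pi\ln\pi\Big\rangle=\frac\gamma2\langle(\delta\omega_q-\hat\omega)^2\rangle-\sum_n\frac{W_n}2\Big\langle\mu_n\ln\frac{1+\mu_n}{1-\mu_n}\Big\rangle .$$

The last sum is at least $\sum_nW_n\langle\mu_n^2\rangle$. This quantity is nondecreasing in $t$, because the noise is stationary and a longer record is a finer conditioning. Since the entropy is bounded, the quantity cannot exceed $\gamma/2$ times the long-time mean-square error of $\hat\omega$.

That error is at most the error $\sum V_n^2$ of the estimate zero. It is also at most the error of the estimate $\lambda\gamma^{-1/2}\int_0^te^{-\lambda(t-t')}dY(t')$, which tends to

$$\frac\lambda{2\gamma}+\sum_n\frac{V_n^2W_n}{W_n+\lambda}\le\frac\lambda{2\gamma}+\frac1\lambda\sum_nV_n^2W_n .$$

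Minimizing over $\lambda>0$ proves Eq. (S12).

### D. The initial term

We combine de Bruijn's identity with a Stein identity, as in entropic central limit theorems [14]. Replace $v$ by $v_\lambda=v+\lambda\Sigma$, and let $\epsilon_n(\lambda)\le\epsilon_n$ be the corresponding parameters. At $t=0$ both $\ell$ and $\ell_G$ solve a heat equation in $\lambda$, so

$$-\partial_\lambda\Phi(0)=\frac12\int\ell\,\nabla h\cdot\Sigma\nabla h\,d\mathbf y .$$

Also $\Phi(0)\to0$ as $\lambda\to\infty$. At $t=0$ the configurations are equiprobable, and

$$\ell\,(v_\lambda+\Sigma)\nabla h=2^{-N}\sum_\tau(\mathbf s+\Sigma\nabla)g=2^{-N}\sum_\tau\sum_nj_n^{\rm e}\,\mathbf e_n .$$

We now use $v_\lambda+\Sigma\ge(1+\lambda)\Sigma$, the same convexity and Cauchy–Schwarz steps as above, and Eq. (S10). The result is

$$\Phi(0)\le C\int_0^\infty\frac{d\lambda}{(1+\lambda)^2}\sum_n\epsilon_n(\lambda)^3\le C\sum_n\epsilon_n^3 .\tag{S13}$$

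For $d=1$ and equal couplings, $\epsilon_n(\lambda)=\epsilon/(1+\lambda N\epsilon)$ with $\epsilon=V^2/v$. The integral then gives

$$\Phi(0)\le C\epsilon^2\qquad\text{for all }N.\tag{S14}$$

## IV. Lower bounds on the acquisition time

By Eq. (7), it suffices to show that $\|P_T-Q_T\|_{\rm TV}<1/2$ when $T$ is a small constant times the claimed value of $T_*$. We return to $V_n=V$.

We will need to *freeze* a set $S$ of noise components, that is, to replace them by their initial values. This changes the law of the record in total variation by at most

$$\frac T2\sum_{n\in S}W_n+\frac T2\Big(\Gamma\sum_{n\in S}W_n\Big)^{1/2}.\tag{S15}$$

For telegraph components, the first term bounds the probability of a flip. For Gaussian components, Girsanov's formula at fixed noise trajectories and convexity bound the relative entropy by $\frac\gamma2\int_0^T2V^2t\sum_SW_n\,dt$. Pinsker's inequality then gives the second term.

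### A. Identical TLSs

Here $d=1$. For $\Gamma\le NW/2$ we choose $v=\Omega/2\gamma$. Then

$$\mathsf Q=\gamma^{-1}\big(\tfrac34\Omega^2+W\Omega-W^2\big)\ge\frac{3\Omega^2}{4\gamma}.$$

Equation (S7) therefore holds with

$$\beta=\frac{3\Omega^2}{4N\Gamma W},\qquad\epsilon=\frac{2\Gamma}\Omega\le\Big(\frac{2\Gamma}{NW}\Big)^{1/2}\le1 .$$

Equation (S12) gives $\sum_nW\langle\mu_n^2\rangle\le NW\epsilon$. We use its first entry if $N\Gamma\le W$ and its second entry otherwise. From Eqs. (S11) and (S14),

$$D_T\le C\,\frac{\Gamma^2}{\Omega^2}+CT\,\frac{N^2W^2\Gamma^4}{\Omega^5}.\tag{S16}$$

If $\Gamma\le c_3NW$ with a small constant $c_3$, the first term is small. Then $T_*\ge c\,\Omega^5/(N^2W^2\Gamma^4)$, which matches Eq. (S5).

If $\Gamma>c_3NW$, the right-hand side of Eq. (2) is of order $1/\Gamma$. We take $T=\eta/\Gamma$ and freeze all components. By Eq. (S15), this costs $O(\eta)$ in total variation. For a static frequency, $Y(T)/(\gamma^{1/2}T)$ is a sufficient statistic. It equals the frequency plus Gaussian noise of variance $v=1/\gamma T$. Equation (S14) with $\epsilon=\eta$ bounds the remaining relative entropy by $C\eta^2$. A small constant $\eta$ gives $T_*\ge\eta/\Gamma$, and Eq. (2) is proved.

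### B. Noise of the $1/f$ type

Let $F$ be the set of TLSs with $W_n\ge W_0$, where $W_0$ is chosen below. Let $S$ be the set of the remaining TLSs. We first consider $F$ alone.

*Choice of the blur.* Define a symmetric matrix $J$ by

$$\mathbf z_0\cdot J\mathbf z_0=\min_{\mathbf w}\int_0^\infty\!\big[\gamma(\mathbf 1\cdot\mathbf z)^2+\mathbf w\cdot(\mathsf W\Sigma)^{-1}\mathbf w\big]dt,$$

where $\dot{\mathbf z}=-\mathsf W\mathbf z+\mathbf w$ and $\mathbf z(0)=\mathbf z_0$. The rates are positive and distinct, so the system is stable and observable. By the linear-quadratic regulator theorem [15], $J$ is positive definite and satisfies

$$\mathsf WJ+J\mathsf W+J\mathsf W\Sigma J=\gamma\mathbf 1\mathbf 1^T .$$

With $v=J^{-1}$ this reads $\mathsf Q=\mathsf W\Sigma$, so $\beta=1$.

Any trial control bounds $\epsilon_n=V^2J_{nn}$. The choice $\mathbf w=0$ gives

$$\epsilon_n\le\Gamma/2W_n.\tag{S17}$$

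For $W_n<\Omega$ there is a better choice. Take $n_0$ with $\Omega\le W_{n_0}<e\Omega$, and set

$$w_i=-(W_i-W_{i+1})e^{-W_{i+1}t},\qquad n_0\le i<n,$$

with the other controls zero. For $\mathbf z_0=\mathbf e_n$ we get $z_n=e^{-W_nt}$ and $z_i=e^{-W_it}-e^{-W_{i+1}t}$. The sum telescopes to $\mathbf 1\cdot\mathbf z=e^{-W_{n_0}t}$. Hence

$$\epsilon_n\le\frac\Gamma{2W_{n_0}}+2(n-n_0)\sinh^2\frac1{2\nu}\le\frac C\nu\Big(1+\ln\frac\Omega{W_n}\Big).\tag{S18}$$

*Large $\nu$.* We take $T=\eta\nu/\Gamma$ with $\eta\le1$, and $W_0=\Omega\nu^{-5}$. For large $\nu$ all $\epsilon_n$ in $F$ are below 1.

Consider the e-fold $\Omega e^j\le W_n<\Omega e^{j+1}$. It contains at most $2\nu$ TLSs. By Eqs. (S17) and (S18), they have $\epsilon_n\le Cr_j/\nu$, where $r_j=e^{-j}$ for $j\ge0$ and $r_j=1+|j|$ for $j<0$. By Eq. (S12), the sum of $W_n\langle\mu_n^2\rangle$ over the e-fold is at most $C\Omega e^{j/2}$. Equations (S11) and (S13) give, for $F$ alone,

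$$D_T\le C\,\frac{\ln^4\nu}{\nu^2}+C\,\frac{T\Omega}{\nu^2}\sum_{j\in\mathbb Z}\big(e^jr_j^3+e^{j/2}r_j^2\big)\le C\,\frac{\ln^4\nu}{\nu^2}+C\eta .$$

Adding the same independent signal to two records cannot increase their distance. We may therefore replace the TLSs in $F$ by their Gaussian counterparts at a small cost, also when $S$ is present.

If $S$ is not empty, it must be replaced next. By the same argument, we may discard all Gaussian components of $F$ except those in $S'=\{n:W_0\le W_n<eW_0\}$. We then freeze $S\cup S'$. The sum of their rates is at most $C\Omega\nu^{-4}$, so Eq. (S15) is $O(\nu^{-1/2})$.

The frozen set $S'$ blurs the static contribution of $S$ with variance at least $(\nu-1)V^2$. By Eq. (S14), the remaining relative entropy is $O(\nu^{-2})$. Altogether,

$$\|P_T-Q_T\|_{\rm TV}\le C(\eta^{1/2}+\nu^{-1/2}).$$

This is below $1/2$ for a small constant $\eta$ and for all $\nu$ above a universal $\nu_0$.

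*Bounded $\nu$.* For $1\le\nu\le\nu_0$ we take $T=\eta/\Gamma$ and $W_0=\Gamma\eta^{-1/2}$. For $F$, Eqs. (S11), (S13), and (S17), with $\mu_n^2\le1$, give $D_T\le C\eta^{3/2}$. Freezing $S$ costs $O(\eta^{1/2})$ by Eq. (S15). Its static contribution has relative entropy $O(\eta^2)$, as in Sec. IV A. A small constant $\eta$ gives $T_*\ge\eta/\Gamma\ge c\nu/\Gamma$, and Eq. (3) is proved.

## V. Independent measurements and independent sequences

We compare Eq. (2) with two other ways of collecting data from identical TLSs.

*Independent measurements.* For a single Ramsey interval, $|\Theta|\le Vt_R$. Both $\chi$ and $e^{-u/2}$ lie between $1-u/2$ and $1-u/2+(Vt_R)^4/8$. The probabilities of the outcome "one" for the two noises thus differ by

$$|\delta p|\le e^{-t_R/T_2}N(Vt_R)^4/16 .$$

Also $p(1-p)\ge(1-e^{-2t_R/T_2})/4$. The relative entropy per measurement is at most

$$\frac{(\delta p)^2}{p(1-p)}\le\frac{N^2(Vt_R)^8}{64\,(e^{2t_R/T_2}-1)}\le CN^2(\Gamma T_2)^4$$

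for all $t_R$ and all control phases. At least $c/[N^2(\Gamma T_2)^4]$ independent measurements are therefore needed. For $\Gamma\le W/N$, the echo scheme uses at most $CW^3/(N^2\Gamma^4T_2)$ measurements. The ratio is at least $c(WT_2)^{-3}$.

*Independent static-limit sequences.* Let $W/N\ll\Gamma\ll NW$. In the static limit a sequence is shorter than $1/NW$. By Eq. (S16), it carries relative entropy at most $C\Gamma/NW$, however it is processed. At least $cNW/\Gamma$ independent sequences are then needed. If they are separated by the correlation time $1/W$, the total time is at least

$$cN/\Gamma\asymp(N\Gamma/W)^{1/2}\,T_* .$$

## References

[1] Y. M. Galperin, B. L. Altshuler, J. Bergli, and D. V. Shantsev, Phys. Rev. Lett. **96**, 097009 (2006).

[2] G. T. Seidler and S. A. Solin, Phys. Rev. B **53**, 9753 (1996).

[3] L. M. Norris, G. A. Paz-Silva, and L. Viola, Phys. Rev. Lett. **116**, 150503 (2016); Y. Sung *et al.*, Nat. Commun. **10**, 3715 (2019).

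[4] T. Fink and H. Bluhm, Phys. Rev. Lett. **110**, 010403 (2013).

[5] F. Sakuldee and Ł. Cywiński, Phys. Rev. A **101**, 012314 (2020); arXiv:1907.01784.

[6] F. Wudarski, Y. Zhang, A. Korotkov, A. G. Petukhov, and M. I. Dykman, Phys. Rev. Applied **19**, 064066 (2023); arXiv:2207.01740.

[7] F. Wudarski, Y. Zhang, and M. I. Dykman, *Nonergodic measurements of qubit frequency noise*, arXiv:2304.05241.

[8] Y.-D. Jin, Z.-F. Ye, and W.-L. Ma, *Direct characterization of classical dephasing noise for a qubit*, arXiv:2604.25705.

[9] R. Demkowicz-Dobrzański, J. Kołodyński, and M. Guţă, Nat. Commun. **3**, 1063 (2012).

[10] A. Lindquist and G. Picci, *Linear Stochastic Systems* (Springer, 2015).

[11] A. Bain and D. Crisan, *Fundamentals of Stochastic Filtering* (Springer, 2009).

[12] J. M. C. Clark, D. L. Ocone, and C. Coumarbatch, Math. Control Signals Syst. **12**, 346 (1999).

[13] E. Mayer-Wolf and M. Zakai, in *Filtering and Control of Random Processes* (Springer, 1984); S. K. Mitter and N. J. Newton, J. Stat. Phys. **118**, 145 (2005).

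[14] A. R. Barron, Ann. Probab. **14**, 336 (1986); I. Nourdin, G. Peccati, and Y. Swan, J. Funct. Anal. **266**, 3170 (2014).

[15] B. D. O. Anderson and J. B. Moore, *Optimal Control: Linear Quadratic Methods* (Prentice Hall, 1990).
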